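# Conjugation and loop invariants of the signature without the Chen–Chow theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diehl, Preiß and Reizenstein characterized the linear functions of the iterated-integrals signature that are invariant under conjugation of paths, and those that do not depend on the starting point of a loop. We prove both characterizations in one page, from Chen's identity and the shuffle identity alone. The Chen–Chow theorem and all Lie theory are replaced by one step: close a path with a straight segment and expand the exponential. In a separate section we determine the loop invariants explicitly, which proves two conjectures of the same authors.

## 1. Introduction

### Notation

Fix $d\ge1$ and identify the letters $x_1,\dots,x_d$ with the standard basis of $E=\mathbb R^d$. Let $T=\bigoplus_n T_n$ be the algebra of noncommutative polynomials in these letters, with the words as an orthonormal basis. For a formal series $g$, write $g_w$ for the coefficient of the word $w$, $g_i$ for that of $x_i$, and $\pi_ng$ for the part of degree $n$. Put $[g,h]=gh-hg$.

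For $\phi\in T$ we write $\phi(g)=\langle g,\phi\rangle$. Thus the elements of $T$ are exactly the linear forms on series that involve finitely many coefficients. A nonzero series $g$ is *grouplike* if $\phi(g)\psi(g)=(\phi⧢\psi)(g)$ for all $\phi,\psi\in T$, where $⧢$ is the shuffle product.

Paths in $E$ are piecewise smooth and are taken up to translation. Concatenation is written $\sqcup$, and a *loop* is a closed path. The signature is defined by
$$h(t)=\operatorname{sig}(X|_{[0,t]}),\qquad h(0)=1,\qquad h'(t)=h(t)X'(t).$$
So $\pi_1\operatorname{sig}X$ is the increment of $X$, and a segment with increment $z$ has signature $e^z$. We use two standard identities.

* **Chen's identity** [C]: $\operatorname{sig}(A\sqcup B)=\operatorname{sig}(A)\operatorname{sig}(B)$.
* **The shuffle identity** [Ree]: every signature is grouplike.

Both come from splitting a domain of integration according to the order of the times.

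An element $\phi\in T$ is a **conjugation invariant** if
$$\phi(\operatorname{sig}(A\sqcup B))=\phi(\operatorname{sig}(B\sqcup A))$$
for all paths $A,B$. It is a **loop invariant** if this holds whenever $A\sqcup B$ is a loop. The two spaces are denoted $\mathsf{ConjInv}$ and $\mathsf{LoopInv}$.

The linear map $\operatorname{rot}$ sends a word of length $n\ge1$ to the sum of its $n$ rotations, and fixes the empty word. As in [DPR], put
$$V=\operatorname{span}\{\pi_ng:\ n\ge0,\ g\text{ grouplike},\ \pi_1g=0\},\qquad S=\sum_{i=1}^d x_i⧢T .$$

> **Main Theorem** ([DPR, Theorems 2.11 and 3.10]). Let $\phi\in T$.
>
> **(a)** $\phi$ is a conjugation invariant if and only if $\phi\in\operatorname{im}\operatorname{rot}$.
>
> **(b)** $\phi$ is a loop invariant if and only if $\phi([v,x_i])=0$ for all $v\in V$ and all $i$.

### Previous work

The only earlier proof of the full theorem that I know is the one in [DPR]. Both of its parts rest on the Chen–Chow theorem [FV, Theorem 7.28]: every truncated grouplike series is the truncated signature of a path. This is a surjectivity theorem for free nilpotent Lie groups.

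* For (a), [DPR] pass from paths to grouplike series by Chen–Chow. They then differentiate along exponentials of Lie polynomials and apply a spanning lemma from [DR].
* For (b), they reduce to conjugation of loops and apply Chen–Chow again. Some bridge is needed here, because $V$ is defined by abstract grouplike series, whereas invariance is a statement about paths.
* To make (b) usable, they prove separately that $V^\perp=S$ and describe $V$ by Lie brackets [DPR, Lemma 3.5 and Proposition 3.6]. This uses bases of the free Lie algebra, and the theorem that the dual coordinates freely generate the shuffle algebra.

Part (a) has a precursor in string theory. Cyclic sums of iterated integrals are the invariants of Pohlmeyer and Rehren [PR]. Meusburger and Rehren [MR, §§2.2 and 4] describe them as the kernel of the derivation that moves the base point.

### What is new

Section 2 proves the whole Main Theorem from the two identities above. It uses no form of Chen–Chow, no logarithms, no free Lie algebra and no structure theorem for the shuffle algebra. The new step is the proof of Lemma 1. It supplies the bridge from loops to $V$ and proves $V^\perp=S$ at the same time.

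The individual devices are known. The staircase paths come from the spanning lemma of Diehl and Reizenstein [DR], who credit an idea of Cass and Friz. The derivative in the base point appears in [MR, §2.2]. Closing a path by a segment is studied in [DPR, §4], where the kernel of the closure operator is deduced from $V^\perp=S$. We use closure to prove that equality instead.

Sections 3 and 4 are not needed for the Main Theorem. Section 3 recovers the explicit description of $V$. Section 4 proves Conjectures 3.12 and 3.15 of [DPR], which to my knowledge were open.

## 2. Proof of the Main Theorem

The *staircase* of a word $w=x_{i_1}\cdots x_{i_n}$ is the path made of the segments $t_1x_{i_1},\dots,t_nx_{i_n}$, where the $t_k$ are real parameters. Its signature is $e^{t_1x_{i_1}}\cdots e^{t_nx_{i_n}}$. For every $\phi\in T$,
$$\phi(w)\ \text{ is the coefficient of }t_1\cdots t_n\text{ in the polynomial }\ \phi\big(e^{t_1x_{i_1}}\cdots e^{t_nx_{i_n}}\big).\tag{1}$$
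In particular, an element of $T$ that vanishes on all signatures is zero.

**Proof of (a).** The condition $\phi\in\operatorname{im}\operatorname{rot}$ says that the coefficients of $\phi$ are constant on rotation classes, that is, $\phi(uv)=\phi(vu)$ for all words $u,v$.

If this holds, then $\phi(gh)=\phi(hg)$ for all series $g,h$ by bilinearity. So $\phi$ is a conjugation invariant by Chen's identity. Conversely, apply conjugation invariance to the staircases of $u$ and $v$, with independent parameters. Then (1) gives $\phi(uv)=\phi(vu)$. ∎

**Lemma 1.** *For $\psi\in T$ the following are equivalent:*

1. *$\psi$ vanishes on the signatures of all loops;*
2. *$\psi\in S$;*
3. *$\psi$ vanishes on $V$.*

*Proof.* 1 ⇒ 2. Let $g$ be the signature of any path, and let $z=\sum_i g_ix_i$ be its increment. Appending the segment $-z$ gives a loop, so $\psi(ge^{-z})=0$. Write $1-e^{-z}=z\,r(z)$, where $r$ is a power series. Then
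$$\psi(g)=\psi\big(g(1-e^{-z})\big)=\sum_i g_i\,\psi\big(g\,x_i\,r(z)\big).$$
Since $\psi$ has finite degree, $\psi(g\,x_i\,r(z))$ is a fixed polynomial in finitely many coefficients of $g$. By the shuffle identity it equals $\rho_i(g)$ for some $\rho_i\in T$ independent of the path. Hence $\psi-\sum_i x_i⧢\rho_i$ vanishes on all signatures, and is zero by (1).

2 ⇒ 3. The space $S$ is spanned by the homogeneous elements $x_i⧢w$, with $w$ a word. Let $g$ be grouplike with $\pi_1g=0$. Then $(x_i⧢w)(\pi_ng)$ either vanishes for reasons of degree, or equals $g_ig_w=0$.

3 ⇒ 1. The signature $g$ of a loop is grouplike with $\pi_1g=0$, and $\psi(g)=\sum_n\psi(\pi_ng)$. ∎

**Proof of (b).** Define $\psi_i\in T$ by $\psi_i(g)=\phi([g,x_i])$. By Lemma 1, it suffices to show that $\phi$ is a loop invariant if and only if every $\psi_i$ vanishes on the signatures of all loops.

Let $X$ be a loop and $h(t)=\operatorname{sig}(X|_{[0,t]})$. By Chen's identity, the same loop started at time $t$ has signature
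$$g(t)=h(t)^{-1}\operatorname{sig}(X)\,h(t).$$
Loop invariance says that $\phi(g(t))$ is constant in $t$ for every $X$. From $h'=hX'$ we get $g'=[g,X']$. So on each smooth piece of $X$,
$$\frac{d}{dt}\,\phi(g(t))=\sum_i\psi_i(g(t))\,X_i'(t).\tag{2}$$

If every $\psi_i$ vanishes on the signatures of loops, then the right side of (2) is zero, and $\phi$ is a loop invariant.

Conversely, let $\phi$ be a loop invariant and $Y$ a loop. Let $X$ run out along a segment with velocity $x_i$, come straight back, and then follow $Y$. Then $g(0)=\operatorname{sig}Y$ and $X'(0)=x_i$. So (2) at $t=0$ reads $0=\psi_i(\operatorname{sig}Y)$. ∎

This completes the proof of the Main Theorem.

**Remark (other classes of paths).** On grouplike series, any polynomial in the coefficients agrees with an element of $T$. So by (1), a polynomial that vanishes on all signatures vanishes on all grouplike series. For a loop invariant $\phi$, apply this first in $g$ and then in $h$ to
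$$\phi(h\,ge^{-\pi_1g}\,h^{-1})-\phi(ge^{-\pi_1g}),\qquad h^{-1}=\sum_{k\ge0}(1-h)^k.$$
This expression vanishes on pairs of signatures, since reversing a path inverts its signature. Hence $\phi(hgh^{-1})=\phi(g)$ for all grouplike $g,h$ with $\pi_1g=0$. The theorem therefore also holds for bounded variation paths and for geometric rough paths.

## 3. The space $V$

Let $\partial_i$ be the derivation of $T$ with $\partial_ix_j=\delta_{ij}$. It deletes one letter $x_i$ in all possible ways. So the $\partial_i$ commute, and $\partial_i$ is adjoint to $\psi\mapsto x_i⧢\psi$. Lemma 1 says that $V^\perp=S$. Taking orthogonal complements in each degree gives
$$V=S^\perp=\bigcap_i\ker\partial_i .$$

The description in [DPR, Proposition 3.6] and the dimension formula in [DPR, Corollary 3.7] now follow from the classical Taylor expansion in a free algebra (cf. [Reu, §1.6.5]). We include the argument. A *bracket* means an iterated commutator of at least two letters. For $\alpha\in\mathbb N^d$ put $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$.

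**Proposition 2.** *The space $V$ is the unital subalgebra of $T$ generated by the brackets, and*
$$T=\bigoplus_\alpha Vx^\alpha.\tag{3}$$
*Consequently $\sum_n(\dim V_n)\,q^n=(1-q)^d/(1-dq)$.*

*Proof.* Let $W$ be that subalgebra. Each $\partial_i$ sends letters to scalars, so by induction it kills all brackets. Hence $W\subseteq V$.

In any product of letters and brackets, use $x_ia=ax_i+[x_i,a]$ to move the letters to the right and sort them. Each correction term has fewer factors that are letters. By induction on their number, $T=\sum_\alpha Wx^\alpha$.

Now let $f=\sum_\alpha v_\alpha x^\alpha$ with $v_\alpha\in V$ not all zero. Choose $\alpha$ of largest total degree with $v_\alpha\ne0$. Then $\partial^\alpha f=\alpha!\,v_\alpha\ne0$. So $f\neq0$, which proves (3). Also $f\in V$ forces $\alpha=0$, which proves $V=W$. The last formula follows by counting dimensions in (3). ∎

## 4. All loop invariants

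Let $\Lambda^n\subseteq T_n$ be the space of antisymmetric tensors. It has dimension $\binom dn$ and is spanned by the *signed volumes*
$$s_{i_1\dots i_n}=\sum_{\tau\in\mathfrak S_n}\operatorname{sgn}(\tau)\,x_{i_{\tau(1)}}\cdots x_{i_{\tau(n)}}.$$
The elements $s_{ij}=[x_i,x_j]$ are the *areas*. Put $\Lambda^{\rm ev}=\bigoplus_{m\ge1}\Lambda^{2m}$.

**Theorem 3.** *For every $d$,*
$$\mathsf{LoopInv}=(S+\mathsf{ConjInv})\oplus\Lambda^{\rm ev},\qquad V\cap[T,E]=[V,E]\oplus\Lambda^{\rm ev}.$$
*Moreover, $\mathsf{LoopInv}$ is the sum of $S$ and the shuffle algebra generated by $\mathsf{ConjInv}$ and the areas.*

The last sentence is Conjecture 3.12 of [DPR]. For $d=2,3$ we have $\Lambda^{\rm ev}=\Lambda^2$, and the displayed equalities are their Conjecture 3.15.

*Proof.* **Step 1: a periodic complex.** Define $b:T^d\to T$ and $D=(D_1,\dots,D_d):T\to T^d$ by
$$b(y_1,\dots,y_d)=\sum_i[y_i,x_i],\qquad D_iw=\sum_{w=ux_iv}vu\quad\text{for words }w.$$
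Give $(T_{n-1})^d$ degree $n$, and identify it with $T_n$ by $y\mapsto\sum_iy_ix_i$. Let $\sigma$ move the last letter of a word to the front. In degree $n\ge1$ we then have
$$b=1-\sigma,\qquad D=1+\sigma+\dots+\sigma^{n-1}=\operatorname{rot}.$$
Since $D/n$ is the orthogonal projection onto the fixed space of $\sigma$, we get $\ker b=\operatorname{im}D$ and $\ker D=\operatorname{im}b$ in positive degrees. This is the well-known exact sequence of the cyclic gradient; see [Vo].

Both maps commute with each $\partial_j$, acting componentwise on $T^d$. For $b$ this is clear. For $D$, both $\partial_jD_iw$ and $D_i\partial_jw$ are sums over the ordered pairs of distinct positions in $w$ carrying $x_i$ and $x_j$. In both sums, the term is obtained by reading $w$ cyclically from the first position and omitting the two chosen letters.

Put $K_k=\bigcap_{j\le k}\ker\partial_j$, so that $K_0=T$ and $K_d=V$. We obtain 2-periodic complexes
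$$C(k):\qquad\cdots\longrightarrow (K_k)^d\xrightarrow{\ b\ }K_k\xrightarrow{\ D\ }(K_k)^d\longrightarrow\cdots$$
Let $C_n(k)$ be the part of degree $n$. Write $H^0_n(k)=\ker D/\operatorname{im}b$ and $H^1_n(k)=\ker b/\operatorname{im}D$ for its homology, with superscripts read modulo 2.

**Step 2: its homology.** We claim that
$$\dim H^p_n(k)=\begin{cases}\binom kn&\text{if }p\equiv n\pmod 2,\\[2pt]0&\text{otherwise.}\end{cases}\tag{4}$$
For $k=0$ this follows from Step 1, since only the constants in degree $0$ survive.

Let $k\ge1$. By (3), $K_{k-1}$ is the sum of the $Vx^\alpha$ with $\alpha_1=\dots=\alpha_{k-1}=0$. So $\partial_k$ maps $K_{k-1}$ onto itself, with kernel $K_k$. This gives a short exact sequence of complexes
$$0\to C_n(k)\to C_n(k-1)\xrightarrow{\ \partial_k\ }C_{n-1}(k-1)\to0,$$
where $C_{-1}=0$. Its long exact sequence contains
$$H^{p-1}_n(k-1)\to H^{p-1}_{n-1}(k-1)\to H^p_n(k)\to H^p_n(k-1)\to H^p_{n-1}(k-1).$$
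By induction and parity, each of the two outer maps has zero source or zero target. Hence
$$\dim H^p_n(k)=\dim H^{p-1}_{n-1}(k-1)+\dim H^p_n(k-1),$$
and (4) follows from Pascal's rule.

**Step 3: the codimension.** By the Main Theorem, all spaces in Theorem 3 are graded. Degree $0$ is trivial, so let $n\ge1$. Inside $T_n$, the Main Theorem, Lemma 1 and Step 1 give
$$\mathsf{LoopInv}_n^\perp=[V_{n-1},E],\qquad (S_n+\mathsf{ConjInv}_n)^\perp=V_n\cap\ker D=V_n\cap[T,E].$$
The quotient of the second space by the first is $H^0_n(d)$. By (4), the codimension of $S_n+\mathsf{ConjInv}_n$ in $\mathsf{LoopInv}_n$ is therefore $0$ for odd $n$ and $\binom dn$ for even $n$.

**Step 4: the complement.** Let $n=2m$. Both displayed equalities of the theorem follow by counting dimensions, once we show that $\Lambda^n$ lies in $V_n\cap\ker D$ and in $\mathsf{LoopInv}_n$. These two inclusions also make both sums orthogonal, hence direct.

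The signed volume $s=s_{i_1\dots i_n}$ satisfies
$$s=2^{-m}\sum_\tau\operatorname{sgn}(\tau)\,[x_{i_{\tau(1)}},x_{i_{\tau(2)}}]\cdots[x_{i_{\tau(n-1)}},x_{i_{\tau(n)}}],$$
so $s\in V$. An $n$-cycle is odd, so $\sigma s=-s$ and $Ds=0$. This is the first inclusion.

For the second we use de Bruijn's formula [dB]. For even $n$ and integrable functions $f_1,\dots,f_n$ on an interval, it states that
$$\int_{t_1<\dots<t_n}\det\big(f_j(t_k)\big)\,dt=\operatorname{Pf}\Big(\int_{t<u}\big(f_j(t)f_k(u)-f_k(t)f_j(u)\big)\,dt\,du\Big)_{j,k}.$$
Take $f_j=X'_{i_j}$. By the shuffle identity and (1), $s$ is the Pfaffian, for the shuffle product, of the matrix of areas $(s_{i_ji_k})$. Areas are loop invariants by part (b) of the Main Theorem, because $V_1=0$. Loop invariants are closed under shuffle products by the shuffle identity. Hence $s\in\mathsf{LoopInv}$.

We have also shown that $\Lambda^{\rm ev}$ lies in the shuffle algebra generated by the areas. This gives the last sentence of the theorem. ∎

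The codimensions in Step 3 agree with the computer calculations tabulated in [DPR]. For example, for $d=6$ those tables give $15$, $15$ and $1$ in degrees $2$, $4$ and $6$, and $0$ in degrees $1,3,5,7$.
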